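\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}[1]{\mathrm{P}_{\mathrm{#1}}}
\renewcommand{\arraystretch}{1.35}

\begin{document}

\title{Segre surfaces from a factorisation of the Painlev\'e cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Joshi, Mazzocco and Roffelsen that the cubic monodromy manifolds of the Painlev\'e equations, other than $\PP{III}^{D_8}$, are isomorphic to certain affine Segre surfaces in $\C^6$. Each cubic polynomial is written as a difference of two products, from which the isomorphism and its inverse are read off. The proof can be checked by hand and covers every smooth member of each family.
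\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the affine Segre surfaces $\mathcal Z\subseteq\C^6$ cut out by
\begin{equation}\label{eq:Z}
\begin{cases}
z_1+\epsilon_2z_2+z_3+z_4+z_5+\epsilon_6z_6=0,\\
\rho_3z_3+z_4+\rho_5z_5+\rho_6z_6=1,\\
z_3z_4=\lambda_1z_1z_2,\qquad z_5z_6=\lambda_2z_1z_2,
\end{cases}
\end{equation}
where $\epsilon_2,\epsilon_6\in\{0,1\}$. Joshi, Mazzocco and Roffelsen \cite{JMR} found that they model the monodromy manifolds of the Painlev\'e differential equations, which are usually presented as cubic surfaces \cite{vdPS,CMR}. We show that this follows from one elementary lemma and a factorisation of each cubic.

Given $\vartheta_0,\vartheta_t,\vartheta_1,\vartheta_\infty\in\C$, we write
\[
[y]=y+y^{-1},\qquad \upsilon_k=e^{2\pi i\vartheta_k},\qquad \nu_k=[\upsilon_k],\qquad d_k=\upsilon_k-\upsilon_k^{-1},\qquad w=\upsilon_\infty .
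\]
The Jimbo-Fricke cubic \cite{FK,J}, which is the monodromy manifold of $\PP{VI}$, is the zero set in $\C^3$ of
\begin{equation}\label{eq:fricke}
\begin{split}
\phi={}&x_1x_2x_3+x_1^2+x_2^2+x_3^2-(\nu_0\nu_\infty+\nu_t\nu_1)x_1-(\nu_0\nu_1+\nu_t\nu_\infty)x_2\\
&-(\nu_0\nu_t+\nu_1\nu_\infty)x_3+\nu_0^2+\nu_t^2+\nu_1^2+\nu_\infty^2+\nu_0\nu_t\nu_1\nu_\infty-4.
\end{split}
\end{equation}
Its counterpart $\mathcal Z_1$ arose in \cite{JMR} as the limit $q\uparrow1$ of the monodromy manifold of $q\PP{VI}$ constructed in \cite{JR}. It is defined by
\begin{equation}\label{eq:Z1}
\sum_{k=1}^6z_k=0,\qquad \sum_{k=1}^6\mu_kz_k=1,\qquad z_3z_4=\lambda_1z_1z_2,\qquad z_5z_6=\lambda_2z_1z_2,
\end{equation}
with the following coefficients. Put $\sigma_{3,4}=\vartheta_\infty\pm(\vartheta_t+\vartheta_1)$, $\sigma_{5,6}=\vartheta_\infty\pm(\vartheta_t-\vartheta_1)$ and $S_k=\sin\pi(\sigma_k+\vartheta_0)\sin\pi(\sigma_k-\vartheta_0)$. Then
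\begin{equation}\label{eq:coef}
\mu_1=\mu_2=1,\qquad \mu_k=\frac{\sin^2\pi\sigma_k}{S_k}\quad(3\le k\le6),\qquad
(\lambda_1,\lambda_2)=\frac{(S_3S_4,\ S_5S_6)}{\sin^22\pi\vartheta_t\,\sin^22\pi\vartheta_1}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{JMR}}]\label{thm:six}
Suppose that
\begin{equation}\label{eq:cond}
\vartheta_0,\quad 2\vartheta_t,\quad 2\vartheta_1,\quad 2\vartheta_\infty,\quad \vartheta_\infty\pm\vartheta_0\pm\vartheta_t\pm\vartheta_1\ \notin\mathbb Z
\end{equation}
for all choices of signs. Then the Jimbo-Fricke cubic and $\mathcal Z_1$ are isomorphic as affine varieties.
\end{theorem}

Condition \eqref{eq:cond} spells out the genericity that is implicit in \cite{JMR}. It holds precisely when the coefficients \eqref{eq:coef} and the map of \cite[\S3.4]{JMR} are defined.

The cubics of the other equations are collected in Table \ref{tb:cubics}, and the corresponding Segre surfaces in Table \ref{tb:segre}.

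\begin{table}[ht]
\centering\small
\begin{tabular}{|c||l|c|}
\hline
 & $\phi-x_1x_2x_3$ & conditions\\ \hline
$\PP{VI}$ & see \eqref{eq:fricke} & \eqref{eq:cond}\\
$\PP{V}$ & $x_1^2+x_2^2-(w\nu_0+\nu_t)x_1-(\nu_0+w\nu_t)x_2-wx_3+1+w^2+w\nu_0\nu_t$ & $d_tf_+f_-\ne0$\\
$\PP{V}^{\deg}$ & $x_1^2+x_2^2-\nu_0x_1-\nu_tx_2+1$ & $d_0d_t\neq0$\\
$\PP{IV}$ & $x_1^2-(w\nu_0+1)x_1-wx_2-wx_3+w^2+w\nu_0$ & $\nu_0\ne\nu_\infty$\\
$\PP{III}^{D_6}$ & $x_1^2+x_2^2-(w\upsilon_0+1)x_1-(\upsilon_0+w)x_2+w\upsilon_0$ & $\upsilon_0\neq w^{\pm1}$\\
$\PP{III}^{D_7}$ & $x_1^2+x_2^2-x_1-wx_2$ & none\\
$\PP{II}^{\mathrm{JM}}$ & $-w(x_1+x_2+x_3)+w(1+w)$ & $w\ne1$\\
$\PP{II}^{\mathrm{FN}}$ & $x_1^2-\nu_0x_1-x_2+1$ & $d_0\ne0$\\
$\PP{I}$ & $-x_1-x_2+1$ & none\\ \hline
\end{tabular}
\medskip
\caption{The monodromy manifolds $\{\phi=0\}$. Here $f_\pm=[w\upsilon_t^{\pm1}]-\nu_0$.}\label{tb:cubics}
\end{table}

\begin{table}[ht]
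\centering\small
\begin{tabular}{|c||c|c|c|}
\hline
 & $(\epsilon_2,\epsilon_6)$ & $(\rho_3,\rho_5,\rho_6)$ & $(\lambda_1,\lambda_2)$\\ \hline
$\PP{VI}$ & $(1,1)$ & $\rho_k=(\mu_k-1)/(\mu_4-1)$ & \eqref{eq:coef}, with $\lambda_2=\rho_3\lambda_1/(\rho_5\rho_6)$\\
$\PP{V}$ & $(1,1)$ & $(0,\ f_-/f_+,\ 0)$ & $wd_t^{-2}(\upsilon_tf_-,\ \upsilon_t^{-1}f_+)$\\
$\PP{V}^{\deg}$ & $(0,1)$ & $(\upsilon_0^{-2}\upsilon_t^{-2},\ \upsilon_0^{-2},\ \upsilon_t^{-2})$ & $(1,1)$\\
$\PP{IV}$ & $(1,1)$ & $(0,0,0)$ & $(w(\nu_\infty-\nu_0),\ w^2)$\\
$\PP{III}^{D_6}$ & $(1,0)$ & $\bigl(0,\ \frac{1-w\upsilon_0}{w(w-\upsilon_0)},\ 0\bigr)$ & $(1-w\upsilon_0,\ 1)$\\
$\PP{III}^{D_7}$ & $(1,0)$ & $(0,\ w^{-2},\ 0)$ & $(1,1)$\\
$\PP{II}^{\mathrm{JM}}$ & $(0,1)$ & $(0,0,0)$ & $(1,\ w/(w-1))$\\
$\PP{II}^{\mathrm{FN}}$ & $(0,1)$ & $(0,0,0)$ & $(1,\ 1/(1-\upsilon_0^2))$\\
$\PP{I}$ & $(0,1)$ & $(0,0,0)$ & $(1,1)$\\ \hline
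\end{tabular}
\medskip
\caption{The $\mathcal Z$--Segre surfaces of \cite{JMR}, in the form \eqref{eq:Z} and with explicit coefficients.}\label{tb:segre}
\end{table}

\begin{theorem}[{\cite[Theorem 1.2]{JMR}}]\label{thm:all}
Under the listed conditions, each cubic surface in Table \ref{tb:cubics} is isomorphic, as an affine variety, to the corresponding surface in Table \ref{tb:segre}. The conditions hold whenever the cubic is smooth.
\end{theorem}

\begin{remark}\label{rem:misprints}
Three entries in the tables of \cite{JMR} disagree with the derivations in that paper, and we follow the derivations. In \cite[Table 1.1]{JMR}, the first equation for $\PP{II}$ contains $z_2$ and the one for $\PP{I}$ lacks $z_1$, contrary to \cite[\S4.2.4, \S5.4]{JMR}. In \cite[Table 4.1]{JMR}, the coefficient of $x_3$ for $\PP{V}$ has an extra term $-\nu_0\nu_t$, which does not survive the confluence from $\PP{VI}$. Section \ref{subsec:misprints} shows that the first two corrections are forced and that the third does not affect the theorem.
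\end{remark}

The proof in \cite{JMR} obtains a birational map by matching the asymptotics of solutions of $q\PP{VI}$ and $\PP{VI}$. This map is analysed along eight lines and two conics, and is then shown to be regular and linear. The other equations are reached by confluence or, in the ramified cases, by a study of lines and singularities. We know of no other proof. Subsequent work includes del Pezzo models for four of the monodromy manifolds \cite{RS} and a cubic model for a difference Painlev\'e equation \cite{MNR}.

We take only definitions from \cite{JMR}, but several ideas below have earlier sources. For $\PP{VI}$ we recover the map of \cite{JMR}, whose last four components are already displayed there as products. That shape suggested Lemma \ref{lem:main}, which rests on the Segre embedding of $\mathbb P^1\times\mathbb P^1$. Lemma \ref{lem:fricke} is a form of the classical Fricke relation (see \cite{G}), and it comes from diagonalising one matrix, as in Jimbo's parametrisation \cite{J}. The reducible conics of Section \ref{sec:other} are pairs of known lines, and decompositions of the $\PP{V}$ cubic along such pairs appear in Klime\v s \cite[Proposition 5.9]{K}. Our contribution is the observation that these factorisations suffice to prove both theorems.

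\subsection{Terminology}
Three polynomials are \emph{coordinates} on $\C^3$ if they define a polynomial automorphism of $\C^3$. In every application, two of them are non-constant affine functions of $x_i$ and $x_j$ respectively. The third is a nonzero multiple of the remaining variable plus a polynomial in $x_i,x_j$. Such a triple is evidently a system of coordinates. A bar never denotes complex conjugation.

\section{The Segre surface of a factorised polynomial}\label{sec:lemma}

In this section, we attach a surface \eqref{eq:Z} to any polynomial that is a suitable difference of two products.

\begin{lemma}\label{lem:main}
Let $(a,b,V)$ be coordinates on $\C^3$, let $r,s,\epsilon_2,\epsilon_6\in\{0,1\}$, and put $\bar a=1-ra$, $\bar b=1-sb$. Suppose that polynomials $\phi,U$ and nonzero constants $\kappa,N,e_3,\dots,e_6$ satisfy
\begin{gather}
\phi=\kappa\,(Na\bar ab\bar b-UV),\label{eq:Q}\\
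U+\epsilon_2V+e_3\,ab+e_4\,\bar a\bar b+e_5\,a\bar b+\epsilon_6e_6\,\bar ab=0.\label{eq:L}
\end{gather}
Then
\[
z=e_4^{-1}\bigl(U,\ V,\ e_3\,ab,\ e_4\,\bar a\bar b,\ e_5\,a\bar b,\ e_6\,\bar ab\bigr)
\]
is an isomorphism from $\{\phi=0\}$ onto the surface \eqref{eq:Z} with
\begin{equation}\label{eq:params}
(\rho_3,\rho_5,\rho_6)=\Bigl(\frac{rs\,e_4}{e_3},\ \frac{r\,e_4}{e_5},\ \frac{s\,e_4}{e_6}\Bigr),\qquad
(\lambda_1,\lambda_2)=\Bigl(\frac{e_3e_4}{N},\ \frac{e_5e_6}{N}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
In the variables $\zeta_k=e_4z_k$ for $k=1,2$ and $\zeta_k=e_4z_k/e_k$ for $k\geq3$, the map is $\zeta=(U,V,ab,\bar a\bar b,a\bar b,\bar ab)$ and equations \eqref{eq:Z} read
\begin{subequations}\label{eq:zeta}
\begin{gather}
\zeta_1+\epsilon_2\zeta_2+e_3\zeta_3+e_4\zeta_4+e_5\zeta_5+\epsilon_6e_6\zeta_6=0,\label{eq:za}\\
rs\,\zeta_3+\zeta_4+r\zeta_5+s\zeta_6=1,\label{eq:zb}\\
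\zeta_1\zeta_2=N\zeta_3\zeta_4=N\zeta_5\zeta_6.\label{eq:zc}
\end{gather}
\end{subequations}
On $\{\phi=0\}$ they hold by \eqref{eq:L}, by $(\bar a+ra)(\bar b+sb)=1$, and by \eqref{eq:Q}, respectively. A left inverse of the map is
\begin{equation}\label{eq:inverse}
a=\zeta_5+s\zeta_3,\qquad b=\zeta_6+r\zeta_3,\qquad V=\zeta_2.
\end{equation}
Conversely, take any solution $\zeta$ of \eqref{eq:zeta} and define a point of $\C^3$ by \eqref{eq:inverse}. Since $\zeta_5\zeta_6=\zeta_3\zeta_4$, we have
\[
ab=\zeta_3\,(\zeta_4+r\zeta_5+s\zeta_6+rs\,\zeta_3)=\zeta_3 .
\]
Hence $a\bar b=a-s\zeta_3=\zeta_5$ and $\bar ab=b-r\zeta_3=\zeta_6$. Now \eqref{eq:zb} gives $\bar a\bar b=\zeta_4$, \eqref{eq:za} gives $U=\zeta_1$, and \eqref{eq:zc} gives $\phi=0$. So \eqref{eq:inverse} is also a right inverse.
\end{proof}

\begin{remark}\label{rem:free}
If $\epsilon_6=0$, then $e_6$ is absent from the hypotheses, so $\lambda_2$ can be given any nonzero value. If $\epsilon_2=0$, the hypotheses are preserved on multiplying $V$, $N$ and $\kappa^{-1}$ by a common nonzero constant. We can then arrange $(\lambda_1,\lambda_2)=(1,\ e_5e_6/(e_3e_4))$.
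\end{remark}

\section{The Jimbo-Fricke cubic and the Segre surface $\mathcal Z_1$}\label{sec:six}

In this section, we factorise the polynomial \eqref{eq:fricke} and deduce Theorem \ref{thm:six}. We assume \eqref{eq:cond} and abbreviate $d=d_\infty=w-w^{-1}$.

\subsection{A factorisation}
As $d\neq0$, the equations
\begin{align*}
A_++A_-&=\nu_t, & B_++B_-&=\nu_1, & C_++C_-&=x_1,\\
wA_++w^{-1}A_-&=x_2, & wB_++w^{-1}B_-&=x_3, & wC_++w^{-1}C_-&=\nu_0
\end{align*}
determine non-constant affine functions $A_\pm$ of $x_2$, $B_\pm$ of $x_3$ and $C_\pm$ of $x_1$.

\begin{lemma}\label{lem:fricke}
The polynomial \eqref{eq:fricke} satisfies
\[
d^{-2}\phi=(A_+A_--1)(B_+B_--1)-(A_+B_+-C_+)(A_-B_--C_-).
\]
\end{lemma}

\begin{proof}
Let $K(x,y)=x^2+y^2-\nu_\infty xy=(x-w^{-1}y)(x-wy)$. Regrouping \eqref{eq:fricke} gives
\[
\phi=d^2+K(x_2,\nu_t)+K(x_3,\nu_1)+K(\nu_0,x_1)+x_1(x_2x_3-\nu_t\nu_1)-\nu_0(\nu_1x_2+\nu_tx_3-\nu_\infty\nu_t\nu_1).
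\]
The three values of $K$ are $-d^2A_+A_-$, $-d^2B_+B_-$ and $-d^2C_+C_-$. In the two brackets the mixed products $A_\pm B_\mp$ cancel, leaving
\[
x_2x_3-\nu_t\nu_1=d\,(wA_+B_+-w^{-1}A_-B_-),\qquad
\nu_1x_2+\nu_tx_3-\nu_\infty\nu_t\nu_1=d\,(A_+B_+-A_-B_-).
\]
Since $wx_1-\nu_0=dC_-$ and $\nu_0-w^{-1}x_1=dC_+$, we obtain
\[
d^{-2}\phi=1-A_+A_--B_+B_--C_+C_-+C_-A_+B_++C_+A_-B_-,
\]
which is the expansion of the stated expression.
\end{proof}

\begin{remark}
The identity has a simple origin. Take $A,B\in SL_2(\C)$ and $D=\operatorname{diag}(w,w^{-1})$, and let $A_\pm,B_\pm,C_\pm$ be the diagonal entries of $A$, $B$ and $AB$. Then $\nu_t,\nu_1,x_1,x_2,x_3,\nu_0$ are the traces of $A,B,AB,DA,DB,DAB$. The equation $\phi=0$ becomes
$(A_{12}A_{21})(B_{12}B_{21})=(A_{12}B_{21})(A_{21}B_{12})$.
\end{remark}

\subsection{The isomorphism}

\begin{proof}[Proof of Theorem \ref{thm:six}]
Put $c_k=2\cos2\pi\sigma_k$ and $e_k=\nu_0-c_k$ for $3\le k\le6$. Then $4S_k=e_k$ and $4\sin^2\pi\sigma_k=2-c_k$. So $e_k\ne0$ by \eqref{eq:cond}, and \eqref{eq:coef} becomes
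\begin{equation}\label{eq:coef2}
\mu_k-1=\frac{2-\nu_0}{e_k}\quad(3\le k\le 6),\qquad \lambda_1=\frac{e_3e_4}{d_t^2d_1^2},\qquad\lambda_2=\frac{e_5e_6}{d_t^2d_1^2}.
\end{equation}

Take $r=s=1$, so that $a+\bar a=b+\bar b=1$. Because $A_++A_-=\nu_t$, $B_++B_-=\nu_1$ and $d_td_1\neq0$, we can define $a$ and $b$ by
\[
A_\pm=\upsilon_t^{\pm1}a+\upsilon_t^{\mp1}\bar a,\qquad B_\pm=\upsilon_1^{\pm1}b+\upsilon_1^{\mp1}\bar b .
\]
We further set
\[
U=w\,(A_+B_+-C_+),\qquad V=w^{-1}(A_-B_--C_-).
\]
Then $(a,b,V)$ are coordinates. We have $A_+A_--1=A_+A_--(a+\bar a)^2=d_t^2a\bar a$, and likewise $B_+B_--1=d_1^2b\bar b$. Thus Lemma \ref{lem:fricke} is equation \eqref{eq:Q} with $\kappa=d^2$ and $N=d_t^2d_1^2$. Next,
\[
U+V=wA_+B_++w^{-1}A_-B_--\nu_0=c_3\,ab+c_4\,\bar a\bar b+c_5\,a\bar b+c_6\,\bar ab-\nu_0(a+\bar a)(b+\bar b),
\]
which is \eqref{eq:L} with $\epsilon_2=\epsilon_6=1$.

Lemma \ref{lem:main} and \eqref{eq:coef2} now identify the cubic with the surface $\mathcal Z$ in the $\PP{VI}$ row of Table \ref{tb:segre}, where $\rho_k=e_4/e_k$. On $\mathcal Z_1$, the difference of the two linear equations is $\sum_{k\ge3}(\mu_k-1)z_k=1$. Since $\nu_0\ne2$, multiplication by $\mu_4-1$ is an isomorphism from $\mathcal Z_1$ onto $\mathcal Z$.
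\end{proof}

The resulting isomorphism onto $\mathcal Z_1$ is
\begin{equation}\label{eq:map}
z=\frac1{2-\nu_0}\bigl(U,\ V,\ e_3\,ab,\ e_4\,\bar a\bar b,\ e_5\,a\bar b,\ e_6\,\bar ab\bigr),\qquad
a=\frac{x_2-[w/\upsilon_t]}{d\,d_t},\quad b=\frac{x_3-[w/\upsilon_1]}{d\,d_1}.
\end{equation}
This is the map of \cite[\S3.4]{JMR}, and the refinement stated there follows at once.

\begin{corollary}
Let $\mathcal Y\subseteq\C^4$ be the image of the cubic under $y=(x_1,x_2,x_3,x_2x_3)$. Then \eqref{eq:map} is induced by an injective affine linear map $\C^4\to\C^6$ taking $\mathcal Y$ onto $\mathcal Z_1$. In particular, the projective closures of $\mathcal Y$ and $\mathcal Z_1$ are projectively equivalent.
\end{corollary}

\begin{proof}
The polynomials $z_3,\dots,z_6$ in \eqref{eq:map} span the same space as $1,x_2,x_3,x_2x_3$. Each of $z_1,z_2$ is a nonzero multiple of $x_1$ plus an element of this space. So $z$ is an affine linear function of $y$, and $y$ is recovered linearly from $z$. Such a map extends to a linear embedding $\mathbb P^4\to\mathbb P^6$.
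\end{proof}

\section{The remaining Painlev\'e equations}\label{sec:other}

In this section, we complete the proof of Theorem \ref{thm:all}. Section \ref{subsec:conic} treats seven cubics with a single identity, and Section \ref{subsec:deg} treats $\PP{V}^{\deg}$. Section \ref{subsec:smooth} shows that only singular cubics have been excluded, and Section \ref{subsec:misprints} returns to Remark \ref{rem:misprints}.

\subsection{Factorisation along a reducible conic}\label{subsec:conic}
Consider any row of Table \ref{tb:cubics} other than $\PP{VI}$ and $\PP{V}^{\deg}$. For $\PP{I}$, first exchange $x_1$ and $x_3$, so that $\phi=x_1x_2x_3-x_2-x_3+1$. The polynomial $\phi$ has degree one in $x_3$, with leading coefficient $x_1x_2+\omega_3$ for a constant $\omega_3$. Table \ref{tb:data} gives a value $x_3=\tau$ at which $\phi$ splits as $\ell\ell'$, where
\[
\ell=x_1+g(x_2),\qquad \ell'=\epsilon_2\ell+h(x_2),
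\]
and $\epsilon_2$ is the coefficient of $x_1^2$ in $\phi$. Therefore
\begin{equation}\label{eq:conic}
\phi=\ell\ell'+b\,(x_1x_2+\omega_3),\qquad b=x_3-\tau .
\end{equation}
Put $V=\ell$, $U=-\ell'-bx_2$ and $P=\omega_3-x_2\,g(x_2)$. Substituting $x_1=\ell-g$ in \eqref{eq:conic}, we find
\begin{equation}\label{eq:conf}
\phi=bP-UV,\qquad U+\epsilon_2V+bx_2+h=0.
\end{equation}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|c||c|c|c||c|c|c|}
\hline
 & $\tau$ & $\ell$ & $\ell'$ & $x_2$ & $P$ & $h$\\ \hline
$\PP{V}$ & $\nu_\infty$ & $x_1+x_2/w-\nu_t$ & $x_1+wx_2-w\nu_0$ & $w\upsilon_ta+w\upsilon_t^{-1}\bar a$ & $wd_t^2a\bar a$ & $wf_+a+wf_-\bar a$\\
$\PP{III}^{D_6}$ & $\nu_\infty$ & $x_1+x_2/w-1$ & $x_1+wx_2-w\upsilon_0$ & $wa$ & $wa\bar a$ & $w(w-\upsilon_0)a+(1-w\upsilon_0)\bar a$\\
$\PP{III}^{D_7}$ & $\nu_\infty$ & $x_1+x_2/w-1$ & $x_1+wx_2$ & $wa$ & $wa\bar a$ & $w^2a+\bar a$\\ \hline
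$\PP{IV}$ & $w$ & $x_1-1$ & $x_1+wx_2-w\nu_0$ & $a+w$ & $a$ & $wa+w(\nu_\infty-\nu_0)$\\
$\PP{II}^{\mathrm{JM}}$ & $w$ & $x_1-1$ & $wx_2-w$ & $a+w$ & $a$ & $wa+w(w-1)$\\
$\PP{II}^{\mathrm{FN}}$ & $\upsilon_0$ & $x_1-\upsilon_0^{-1}$ & $x_1+\upsilon_0x_2-\upsilon_0$ & $a$ & $\upsilon_0^{-1}a$ & $\upsilon_0a-d_0$\\
$\PP{I}$ & $1$ & $x_1-1$ & $x_2$ & $a+1$ & $a$ & $a+1$\\ \hline
\end{tabular}
\medskip
\caption{The factorisations $\phi|_{x_3=\tau}=\ell\ell'$. The column $x_2$ defines $a$. In the first three rows $\bar a=1-a$, and in the last four $\bar a=1$.}\label{tb:data}
\end{table}

The coordinate $a$ is chosen so that the roots of $P$ are the zeros of $a\bar a$. For instance, for $\PP{V}$ we have $P=-w^{-1}(x_2-w\upsilon_t)(x_2-w\upsilon_t^{-1})$ and $h(w\upsilon_t^{\pm1})=wf_\pm$. The last three columns of the table have the form
\[
x_2=e_3a+\epsilon_6e_6\bar a,\qquad P=Na\bar a,\qquad h=e_5a+e_4\bar a,
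\]
where the constants are nonzero under the conditions of Table \ref{tb:cubics}. With $\bar b=1$, equations \eqref{eq:conf} are therefore exactly \eqref{eq:Q} and \eqref{eq:L}, and Lemma \ref{lem:main} applies with $s=0$.

For $\PP{V}$ and $\PP{IV}$, formula \eqref{eq:params} gives the entries of Table \ref{tb:segre} directly. For $\PP{III}^{D_6}$ and $\PP{III}^{D_7}$ we have $\epsilon_6=0$, and it does so once we choose $\lambda_2=1$ by Remark \ref{rem:free}. For $\PP{II}^{\mathrm{JM}}$ and $\PP{I}$ we have $\epsilon_2=0$, and it does so once we choose $\lambda_1=1$.

For $\PP{II}^{\mathrm{FN}}$ we get $(\epsilon_2,\epsilon_6)=(1,0)$, $\rho_3=\rho_5=\rho_6=0$ and $\lambda_1=1-\upsilon_0^2$. We choose $\lambda_2=\lambda_1$. Exchanging $(z_1,z_2)$ with $(z_5,z_6)$ then gives the required surface.

\subsection{The cubic of $\PP{V}^{\deg}$}\label{subsec:deg}
Put $U=-x_1x_2$ and $V=x_3-(x_1-\nu_0)(x_2-\nu_t)$. Then
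\begin{equation}\label{eq:deg}
\phi=(x_1^2-\nu_0x_1+1)(x_2^2-\nu_tx_2+1)-UV .
\end{equation}
Take $r=s=1$ and define $a,b$ by $x_1=\upsilon_0a+\upsilon_0^{-1}\bar a$ and $x_2=\upsilon_tb+\upsilon_t^{-1}\bar b$. The first product in \eqref{eq:deg} equals $d_0^2d_t^2\,a\bar ab\bar b$, so \eqref{eq:Q} holds. Expanding $U+x_1x_2=0$ gives \eqref{eq:L} with $(\epsilon_2,\epsilon_6)=(0,1)$ and
\[
(e_3,e_4,e_5,e_6)=\bigl(\upsilon_0\upsilon_t,\ \upsilon_0^{-1}\upsilon_t^{-1},\ \upsilon_0\upsilon_t^{-1},\ \upsilon_0^{-1}\upsilon_t\bigr).
\]
Since $e_3e_4=e_5e_6$, Lemma \ref{lem:main} and Remark \ref{rem:free} give the $\PP{V}^{\deg}$ row of Table \ref{tb:segre}. All the isomorphisms in Theorem \ref{thm:all} have now been constructed.

\subsection{The excluded parameters}\label{subsec:smooth}
It remains to show that a cubic violating the conditions of Table \ref{tb:cubics} is singular.

By \cite{I}, the Jimbo-Fricke cubic is smooth if and only if none of the numbers $2\vartheta_k$ and $\vartheta_\infty\pm\vartheta_0\pm\vartheta_t\pm\vartheta_1$ is an integer. So smoothness implies \eqref{eq:cond}.

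For the cubics of Section \ref{subsec:conic}, equations \eqref{eq:conf} hold for all parameter values, and $(x_2,b,V)$ are coordinates. If the conditions fail, one of two things happens. Either $P$ and $h$ have a common root $\xi$, and we take the point $(\xi,0,0)$. Or $d_t=0$ in the case of $\PP{V}$, so that $P$ has a double root $\xi\ne0$, and we take the point $(\xi,-h(\xi)/\xi,0)$. At the chosen point both $bP$ and $UV$ vanish to second order, so it is singular.

For $\PP{V}^{\deg}$ with $d_0=0$, both products in \eqref{eq:deg} vanish to second order at $x_1=\upsilon_0$, $x_2=V=0$. The case $d_t=0$ is symmetric. This completes the proof of Theorem \ref{thm:all}.\qed

\subsection{The three corrected entries}\label{subsec:misprints}
This subsection is not needed for the proofs above.

If $z_1$ is omitted from the first equation for $\PP{I}$, then $z_4=1$ and $z_3=z_5z_6$ turn that equation into $(z_5+1)(z_6+1)=0$. The surface is then reducible, unlike the cubic.

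If $z_2$ is kept in the first equation for $\PP{II}$, the surface is reducible for $\lambda_2=0$. For $\lambda_2\neq0$ it is a $\PP{IV}$ cubic, by Theorem \ref{thm:all}. For both $\PP{IV}$ and $\PP{II}^{\mathrm{JM}}$, equation \eqref{eq:conic} shows that the cubic consists of a copy of $\C^2\setminus\{x_1x_2=w\}$ and one line over each zero of $\ell\ell'$ on the hyperbola $x_1x_2=w$. There are three and two such zeros respectively, counted with multiplicity, and a multiple zero produces a singular point. The smooth members of the two families thus have Euler characteristics $4$ and $3$, and cannot be isomorphic.

Finally, consider any cubic $x_1x_2x_3+x_1^2+x_2^2+\omega_1x_1+\omega_2x_2+\omega_3x_3+\omega_4$ with $\omega_3\ne0$. The discriminant of the conic $x_3=\tau$ has degree three in $\tau$, so it vanishes at some $\tau=[w]$. Scaling $x_1,x_2$ by a common factor, we may assume that $\omega_3=-w$. The conic then splits as $(x_1+x_2/w-\nu_t)(x_1+wx_2-w\nu_0)$ for some $\nu_0,\nu_t$, and by \eqref{eq:conic} we have the $\PP{V}$ cubic of Table \ref{tb:cubics}. So Theorem \ref{thm:all} covers every smooth cubic of this shape, whichever version of the coefficient of $x_3$ is used.

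\section{Conclusion}
Each cubic in Table \ref{tb:cubics} can be written as $UV=Na\bar ab\bar b$. The quadrics defining its Segre surface record the three groupings $U\cdot V$, $ab\cdot\bar a\bar b$ and $a\bar b\cdot\bar ab$ of this product. The two hyperplanes record the expansions of $U+\epsilon_2V$ and of $1$ in the four bilinear terms. The ramified and unramified equations are handled in the same way, and no limits are taken.

\end{document}
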